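\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\id}{\mathbf 1}
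\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Lower Wegner estimates without covering condition]{Lower Wegner estimates for continuum random Schr\"odinger operators with general single-site distributions and no covering condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove lower Wegner estimates, and hence locally uniform lower bounds on the density of states, for alloy-type random Schr\"odinger operators on $\R^d$. The single-site potential is any non-zero, non-negative, bounded function of compact support. The single-site distribution is any compactly supported probability measure which is not purely singular. In this generality the estimate holds on an open and dense subset of the spectrum. If the support of the distribution is an interval, it holds on the whole spectrum apart from an explicit discrete set, and for bounded densities it fails at every point of that set. The best previous result required a covering condition and a density bounded from above and below, and in general it reached only part of the spectrum. We also obtain pointwise-in-energy bounds on the averaged spectral shift function without a covering condition.
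\end{abstract}

\maketitle

\section{Introduction and results}

Wegner \cite{Weg81} argued that the \emph{density of states} (DOS) of the Anderson model neither diverges nor vanishes inside the spectrum. For continuum alloy-type operators the upper bound is known in great generality. In particular, the single-site potentials need not cover the whole space \cite{CHK07a,RV13,Kle13,TV21}.

Less is known about the lower bound. On $\Z^d$ it was proved by Jeske \cite{Jes92} and by Hislop and M\"uller \cite{HM08}. The latter authors assume a single-site density which is bounded away from zero on an interval. On $\R^d$ it was proved in the region of complete localisation by Dietlein, Gebert, Hislop, Klein and M\"uller \cite{DGHKM18}. Gebert \cite{Geb19} removed the localisation assumption, and to our knowledge his theorem is the strongest one available for these operators. It requires that the single-site potentials add up to at least a constant $C_->0$ (the \emph{covering condition}) and that the coupling constants have a density on $[0,1]$ which is bounded from above and away from zero. It applies in the interior of $\sigma(H_0)+[0,C_-]$, where $H_0$ is the periodic background operator. This is in general only a part of the spectrum.

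We remove the covering condition and both bounds on the density, and we allow the distribution to have an arbitrary singular part. Theorem~\ref{th:main} gives a lower Wegner estimate on an open and dense subset of the spectrum as soon as the absolutely continuous part is non-zero. That part may live on a nowhere dense set. If the support of the distribution is an interval, Theorem~\ref{th:interval} gives the estimate on the whole spectrum except for a discrete set, and shows that this set cannot be reduced.

As in \cite{Weg81,HM08}, we divide the volume into blocks of fixed size and count the eigenvalues which cross a given energy when coupling constants in one block are raised together. Unlike \cite{HM08,DGHKM18,Geb19}, we do not decouple the block by boundary conditions. The proof has three other ingredients. The first is a local upper Wegner estimate which needs regular randomness only on a set of sites with growing holes (Lemma~\ref{lem:wegner}). This deals with the singular part of the distribution. The second is a lower bound of volume order on the number of crossings, obtained from approximate eigenfunctions and unique continuation (Section~\ref{sec:shift}). The third is an average over \emph{two} collective coupling constants, which shows that a fixed proportion of the crossings occurs where the density is bounded below (Section~\ref{sec:two}).

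\subsection{The model}
Let $d\in\N$. We study the operators
\begin{equation}
H_\omega:=H_0+V_\omega,\qquad V_\omega:=\sum_{k\in\Z^d}\omega_ku_k,
\end{equation}
in $L^2(\R^d)$ under the following hypotheses.
\begin{itemize}
\item[(K)] $H_0=-\Delta+V_0$, where $V_0$ is real, bounded and $\Z^d$-periodic.
\item[(V1)] The $\omega_k$ are independent with common distribution $\mu$, and $\supp\mu\subset[0,1]$. The absolutely continuous part $\rho(t)\,\dd t$ of $\mu$ is not zero.
\item[(V2)] $u_k=u(\,\cdot-k)$, where $u\ge0$ is bounded, measurable, supported in $\{|x|\le R_u\}$ and not almost everywhere zero.
\end{itemize}
Any compactly supported $\mu$ can be moved into $[0,1]$ by changing $V_0$ and rescaling $u$. We write $\PP:=\mu^{\otimes\Z^d}$, $\E$ for the expectation, and $U:=\sum_ku_k$. Let $\cD$ be the set of Lebesgue density points of $\{\rho>0\}$. It is a non-empty subset of $\supp\mu$.

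Let $\Lambda_L(z):=z+(-L/2,L/2)^d$ and $\Lambda_L:=\Lambda_L(0)$. The restrictions of $H_\omega$ to $\Lambda_L$ with Dirichlet and Neumann boundary conditions are $H^D_{\omega,L}$ and $H^N_{\omega,L}$. We often omit $\omega$ and the superscript $D$, and $\star$ stands for either $D$ or $N$. The measures $L^{-d}\,\E[\Tr\id_{(\cdot)}(H_L)]$ converge vaguely to a measure whose support is the almost sure spectrum $\Sigma$, see \cite{PF92}. Its distribution function $N$ is the integrated density of states. Under (V1) we do not know that $N$ is absolutely continuous, and by the DOS we mean the derivative $n:=N'$, which exists almost everywhere.

A configuration $w\in[0,1]^{\Z^d}$ is \emph{periodic} if it is $q\Z^d$-periodic for some $q\in\N$. Let $\lambda_1(w,\theta)\le\lambda_2(w,\theta)\le\dots$ be the Floquet eigenvalues of $H_w$ for this lattice at quasi-momentum $\theta$. We call the intervals $(\min_\theta\lambda_j(w,\theta),\max_\theta\lambda_j(w,\theta))$ the \emph{open bands} of $H_w$. A number $t\in[0,1]$ is identified with the constant configuration, for which we take $q=1$.

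\subsection{Lower Wegner estimates and positivity of the DOS}
We say that a \emph{lower Wegner estimate} holds on an interval $I$ if there are $c,L_0>0$ such that
\begin{equation}\label{eq:LW}
\E\big[\Tr\id_{[E_1,E_2]}(H_L)\big]\ge c\,(E_2-E_1)\,L^d
\end{equation}
for all $E_1<E_2$ in $I$ and all $L\ge L_0$. Note that $L_0$ may not depend on $E_2-E_1$. We set
\[
\Sigma_+:=\{E\in\R:\text{ a lower Wegner estimate holds on a neighbourhood of }E\}.
\]
This set is open and contained in $\Sigma$. The estimate holds on every compact interval $I\subset\Sigma_+$. Indeed, $I$ is a union of finitely many, say $m$, intervals on which it holds, and one of them contains a fraction $1/m$ of $[E_1,E_2]$.

\begin{theorem}\label{th:main}
Assume {\upshape(K)}, {\upshape(V1)} and {\upshape(V2)}. Let $w$ be a periodic configuration with values in $\supp\mu$.
\begin{itemize}
\item[(i)] If $w_k\in\cD$ for at least one $k$, then $\sigma(H_w)\subset\Sigma_+$.
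\item[(ii)] If $d\ge2$, then every open band of $H_w$ is contained in $\Sigma_+$.
\end{itemize}
In every dimension, the open set $\Sigma_+$ is dense in $\Sigma$.
\end{theorem}

For the next result let $a_j:=\min_\theta\lambda_j(0,\theta)$ be the bottom of the $j$-th band of $H_0$, let $b_j:=\max_\theta\lambda_j(1,\theta)$ be the top of the $j$-th band of $H_0+U$, and put
\[
\Sigma_*:=\bigcup_{j\in\N}(a_j,b_j).
\]

\begin{theorem}\label{th:interval}
Assume {\upshape(K)}, {\upshape(V1)}, {\upshape(V2)} and $\supp\mu=[0,1]$.
\begin{itemize}
\item[(i)] We have $\Sigma_*\subset\Sigma_+\subset\Sigma=\bigcup_j[a_j,b_j]$. In particular, $\Sigma\setminus\Sigma_+$ has only finitely many points in each bounded interval.
\item[(ii)] Suppose that $\mu$ is absolutely continuous with bounded density. For each $E\in\Sigma\setminus\Sigma_*$ there is $C>0$ such that $N(E+\eps)-N(E-\eps)\le C\eps^2$ for all small $\eps>0$. Hence $\Sigma_+=\Sigma_*$.
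\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:DOS}
Assume {\upshape(K)}, {\upshape(V1)} and {\upshape(V2)}. Then $\essinf_{E\in I}n(E)>0$ for every compact interval $I\subset\Sigma_+$. If $V_0=0$ and $0\in\supp\mu$, and if either $d\ge2$ or $\supp\mu=[0,1]$, then $\Sigma_+=(0,\infty)$.
\end{corollary}

\begin{remarks}
(i) Suppose that $U\ge C_->0$, as in \cite{Geb19}. Then $b_j\ge\max_\theta\lambda_j(0,\theta)+C_-$, and by unique continuation the inequality is strict unless $U\equiv C_-$. Thus for $U\not\equiv C_-$ the set $\Sigma_*$ contains the interior of $\sigma(H_0)+[0,C_-]$, and it is strictly larger whenever $\sigma(H_0)+[0,C_-]$ has a gap. For $U\equiv C_-$ the two sets agree unless $H_0$ has a gap of length exactly $C_-$. The upper end of such a gap is an interior point of $\Sigma$ at which the estimate fails, by Theorem~\ref{th:interval}(ii). This borderline energy has to be excluded in \cite[Thm.~1.1]{Geb19} as well.

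(ii) For disconnected $\supp\mu$ we do not decide whether $\Sigma\setminus\Sigma_+$ has measure zero. We also make no claim about purely singular $\mu$ or about $u$ of changing sign.
\end{remarks}

\subsection{Bounds on the spectral shift function}
For self-adjoint operators $A,B$ which are bounded below and have compact resolvent we write
\[
\cN(E,A):=\Tr\id_{(-\infty,E]}(A),\qquad \xi(E,A,B):=\cN(E,A)-\cN(E,B).
\]
The function $\xi$ is the spectral shift function (SSF). Our local Wegner estimate has the following consequence.

\begin{theorem}\label{th:SSF}
Assume {\upshape(K)}, {\upshape(V1)} and {\upshape(V2)}, and let $\mu$ be absolutely continuous with bounded density. For each $K_0>0$ there are $C,L_0>0$ such that for all $|E|\le K_0$ and $L\ge L_0$:
\begin{itemize}
\item[(i)] $\E\big[|\xi(E,H^\star_L,H^\star_L+W)|\big]\le C\|W\|_{L^1(\Lambda_L)}$ for all real $W$ with $\|W\|_\infty\le K_0$;
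\item[(ii)] $\E\big[|\xi(E,H_L^N,H_L^D)|\big]\le CL^{d-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
Without randomness the SSF of a compactly supported potential need not be bounded in $L$ \cite{Kir87}. Under the covering condition, \cite{Geb19} proves part (ii), and a bound uniform in $L$ for each fixed compactly supported $W$. That paper also treats Neumann conditions on the boundary of an inner cube, which we neither need nor consider. The idea of deriving SSF bounds from Wegner estimates is due to Combes, Hislop and Klopp \cite{CHK07b}.
\end{remark}

\section{Proof of Theorem \ref{th:SSF}}

Throughout, $C$ denotes constants which may change from line to line. All potentials are real, and eigenfunctions of $H_L^\star+W$ are chosen real. We write $B_r(x)$ for open Euclidean balls and $\|\psi\|_F$ for the norm in $L^2(F)$.

\subsection{A local Wegner estimate}
For a non-empty set $Y\subset\R^d$ we define
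\[
d_Y(x):=1+\dist(x,Y),\qquad e_Y(x):=\exp\big(-\sqrt{d_Y(x)}\,\big).
\]
A set $S\subset\Z^d$ is called \emph{$(R,Y)$-dense} if
\begin{equation}\label{eq:dense}
\dist(x,S)\le R\,d_Y(x)^{1/4}\qquad\text{for all }x\in\R^d.
\end{equation}
Such a set may have arbitrarily large holes far from $Y$. We also fix $u_->0$ such that $\{u\ge u_-\}$ has positive measure.

Local Wegner estimates were introduced by Combes, Germinet and Klein \cite{CGK11}, who proved them under a covering condition. We need the following version.

\begin{lemma}\label{lem:wegner}
Assume {\upshape(K)} and {\upshape(V2)}, and let $K_0,R>0$. There are $C,L_0>0$ with the following property. Let $L\ge L_0$, let $\emptyset\ne Y\subset\overline{\Lambda_L}$ and let $S$ be $(R,Y)$-dense. Let $\QQ$ be a product probability measure on $[-1,2]^{\Z^d}$ whose factors with index in $S$ have densities bounded by $\varrho$. Then
\[
\E_\QQ\big[\Tr\big(e_Y\id_J(H^\star_{\omega,L}+W)\big)\big]\le C\varrho\,|J|\sum_{k\in\Z^d}e_Y(k)^{1/2}
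\]
for all intervals $J\subset[-K_0,K_0]$ and all non-random $W$ with $\|W\|_\infty\le K_0$.
\end{lemma}

\begin{proof}
Put $P:=\id_J(H^\star_{\omega,L}+W)$. We apply Lemma~\ref{lem:UCP} with $a=1$ to an orthonormal basis of eigenfunctions in $\Ran P$. This gives
\[
\Tr(e_YP)\le\sum_{k\in S}\Tr(T_kP),\qquad \Tr T_k\le Ce_Y(k)^{1/2},
\]
with finite-rank operators $T_k\ge0$ which do not depend on $\omega$. Each unit vector in $\Ran T_k$ vanishes outside $\{u_k\ge u_-\}$, and so has the form $u_k^{1/2}f$ with $\|f\|^2\le1/u_-$. The spectral averaging estimate \cite[Sec.~4]{CH94} states that, for fixed $f$ and fixed $(\omega_j)_{j\ne k}$, the average of $\la u_k^{1/2}f,Pu_k^{1/2}f\ra$ over $\omega_k$ is at most $\varrho|J|\|f\|^2$. Expanding $T_k$ in eigenvectors, we obtain $\E_\QQ[\Tr(T_kP)]\le u_-^{-1}\varrho|J|\Tr T_k$.
\end{proof}

\subsection{From the local Wegner estimate to the SSF}
Fix a compact interval $J$ with $|J|>0$. For $A$ bounded below with compact resolvent, and for bounded self-adjoint $W$, we put
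\[
\Phi(A):=-\frac1{|J|}\int_J\cN(E,A)\,\dd E,\qquad \la W\ra_A:=\frac1{|J|}\Tr\big(W\id_J(A)\big).
\]
The Birman--Solomyak formula \cite{BS75} reads
\begin{equation}\label{eq:BS}
\Phi(A+W)-\Phi(A)=\frac1{|J|}\int_J\xi(E,A,A+W)\,\dd E=\int_0^1\la W\ra_{A+\tau W}\,\dd\tau .
\end{equation}
In our setting it follows by differentiating $|J\cap[\lambda(\tau),\infty)|$ along the analytic eigenvalue branches $\lambda(\tau)$ of $A+\tau W$, whose derivatives are $\la\psi(\tau),W\psi(\tau)\ra$.

\begin{proof}[Proof of Theorem \ref{th:SSF}]
(i) Let $J=[E,E+\eps]$ with $\eps\le1$, and let $A_\tau:=H_L^\star+\tau|W|$ for $|\tau|\le1$. By \eqref{eq:interior} and \eqref{eq:reflect}, an eigenfunction of $A_\tau$ with eigenvalue in $J$ satisfies $|\psi(y)|^2\le C\la\psi,e_{\{y\}}\psi\ra$ for all $y\in\Lambda_L$. Lemma~\ref{lem:wegner} with $Y=\{y\}$ and $S=\Z^d$ gives
\[
\E\big[\la|W|\ra_{A_\tau}\big]\le C\int_{\Lambda_L}|W(y)|\,\E\big[\la e_{\{y\}}\ra_{A_\tau}\big]\,\dd y\le C\|W\|_{L^1(\Lambda_L)}.
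\]
By \eqref{eq:BS} the mean of $\E[\xi(\,\cdot\,,A_{-1},A_1)]$ over $J$ obeys the same type of bound. The function $\xi(\,\cdot\,,A_{-1},A_1)$ is right-continuous and dominates $|\xi(\,\cdot\,,H_L^\star,H_L^\star+W)|$. The claim follows from Fatou's lemma as $\eps\downarrow0$.

(ii) Choose smooth real functions with $\vartheta_1^2+\vartheta_2^2=1$, $\vartheta_1\in C_c^\infty(\Lambda_L)$ and $\vartheta_1=1$ on $\Lambda_{L-2}$, with gradients bounded uniformly in $L$. Put
\[
W:=|\nabla\vartheta_1|^2+|\nabla\vartheta_2|^2+\big(1+\|V_0\|_\infty+K_0\big)\vartheta_2^2 .
\]
Let $\mathfrak q$ be the quadratic form of $H_L^N-E$. For $\varphi\in H^1(\Lambda_L)$ the IMS localisation formula gives
\[
\mathfrak q[\varphi]+\la\varphi,W\varphi\ra\ge\mathfrak q[\vartheta_1\varphi]+\|\vartheta_2\varphi\|^2 .
\]
On a subspace where the left side is non-positive, the map $\varphi\mapsto\vartheta_1\varphi\in H_0^1(\Lambda_L)$ is therefore injective, and $\mathfrak q\le0$ on its image. By the min-max principle, $\cN(E,H_L^N+W)\le\cN(E,H_L^D)$. Hence
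\[
0\le\xi(E,H_L^N,H_L^D)\le\xi(E,H_L^N,H_L^N+W).
\]
Since $\|W\|_\infty\le C$ and $\|W\|_{L^1(\Lambda_L)}\le CL^{d-1}$, part (i) with a larger $K_0$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:main}(i)}

Let $w$ be $q\Z^d$-periodic with values in $\supp\mu$, let $t_0:=w_{k_0}\in\cD$ and let $E_0\in\sigma(H_w)$. The configuration $w$ equals $t_0$ on the three disjoint sets
\[
S_j:=k_0+(jq,0,\dots,0)+3q\Z^d,\qquad j=0,1,2.
\]
Sites in $S_0$ will supply the randomness for Lemma~\ref{lem:wegner}. Sites in $S_1$ and $S_2$ will be used to move eigenvalues.

A \emph{block} is a cube $X=\Lambda_l(z)\subset\Lambda_L$ with $l\ge1$ and $z\in3q\Z^d$. Given a block, we put
\[
\chi:=\id_X,\qquad Z:=e_{\partial X},\qquad U_j:=\sum_{k\in S_j\cap X}u_k\quad(j=1,2).
\]
In this section $L$ is large and $J$ is a compact subinterval of $[E_0-1,E_0+1]$ of positive length. No constant, and no threshold for $L$, depends on $J$ or $z$. Constants do not depend on $L$, and they depend on $l$ only if they carry the index $l$.

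\subsection{Choice of the parameters}
Let $R:=1+4q\sqrt d$. The sets $S_j$ are $(R,Y)$-dense for every $Y$. We have $\chi+U_1+U_2\le Ce_X^2$. Since $e_X(k)=e_{\partial X}(k)$ for $k\notin X$, we also have $\sum_{k\in S_j}e_X(k)u_k\le U_j+CZ$. Thus \eqref{eq:UCP2}, with $Y=X$, $S=S_j$ and $a=2$, yields a constant $K\ge1$ such that
\begin{equation}\label{eq:compare}
\la\chi+U_1+U_2\ra_A\le K\la U_j+Z\ra_A,\qquad j=1,2,
\end{equation}
for all operators
\begin{equation}\label{eq:class}
A=H_{\omega,L}+W,\qquad\omega\in[-1,2]^{\Z^d},\quad\|W\|_\infty\le1+\|U\|_\infty .
\end{equation}
It is essential that $K$ is fixed before the remaining parameters.

As $t_0$ is a density point of $\{\rho>0\}$, there is $\delta\in(0,1]$ such that the set of $s\in[-\delta,\delta]$ with $\rho(t_0+s)=0$ has measure less than $\delta/(8K)$. We set
\[
\gamma:=\frac\delta{2K},\qquad\kappa:=\min\Big\{1,\frac\gamma{4\|U\|_\infty}\Big\},\qquad I:=\Big[E_0-\frac\gamma4,E_0+\frac\gamma4\Big].
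\]
We shall prove \eqref{eq:LW} on $I$, so from now on $J\subset I$. Choose $\rho_->0$ so small that $M:=\{t\in[0,1]:\rho(t)\ge\rho_-\}$ satisfies
\begin{equation}\label{eq:M}
\big|\{s\in[-\delta,\delta]:t_0+s\notin M\}\big|\le\frac\delta{8K},
\end{equation}
and that $M_0:=M\cap[t_0-\kappa,t_0+\kappa]$ has positive measure. Let $\nu$ be the uniform distribution on $M_0$ and let $p:=\rho_-|M_0|/2$. Then
\begin{equation}\label{eq:split}
\mu=p\nu+(1-p)\nu'
\end{equation}
with a probability measure $\nu'$.

Finally, let $\cX:=(S_1\cup S_2)\cap X$. Translations are continuous in $L^1(\R)$, so there is $\eta_l\in(0,\kappa]$ with
\begin{equation}\label{eq:eta}
\#\cX\cdot|M\setminus(M-h)|\le\frac\delta{8K}\qquad\text{for }|h|\le\eta_l .
\end{equation}

\subsection{Auxiliary probability measures}
For $S\subset S_0$ let $\PP_S$ be the product measure with factors $\nu$ on $S$, $\nu'$ on $S_0\setminus S$ and $\mu$ elsewhere. Let $\beta$ be the law of the random set which contains each site of $S_0$ independently with probability $p$. By \eqref{eq:split},
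\begin{equation}\label{eq:mixture}
\PP=\int\PP_S\,\beta(\dd S).
\end{equation}
Let $X^+:=\{k\in\Z^d:\dist(k,X)\le R_u\}$. We call $S\subset S_0$ \emph{good} if it contains $S_0\cap X^+$ and is $(R,\partial X)$-dense. We claim that
\begin{equation}\label{eq:good}
\beta(S\text{ is good})\ge c_l>0 .
\end{equation}
For $k\in S_0$ let $m_k\ge1$ be the number of points of $S_0$ in the ball of radius $d_{\partial X}(k)^{1/4}$ about $k$. Suppose that $S$ meets all these balls. Every $x$ is within distance $2q\sqrt d$ of $S_0$, so
\[
\dist(x,S)\le2q\sqrt d+\big(d_{\partial X}(x)+2q\sqrt d\,\big)^{1/4}\le R\,d_{\partial X}(x)^{1/4}.
\]
All events involved are increasing in $S$. Harris' inequality therefore gives
\[
\beta(S\text{ is good})\ge p^{\#X^+}\prod_{k\in S_0}\big(1-(1-p)^{m_k}\big).
\]
The product is positive because $m_k\ge C^{-1}d_{\partial X}(k)^{d/4}$, and it does not depend on $z$. This proves \eqref{eq:good}.

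Fix a good $S$. We define $\QQ_S$ by changing finitely many factors of $\PP_S$:
\begin{itemize}
\item for $k\in\cX$ the factor is the uniform distribution on $[t_0-\eta_l,t_0+\eta_l]$;
\item for $k\in X^+\setminus(\cX\cup S_0)$ it is $\mu$ conditioned on $[w_k-\kappa,w_k+\kappa]$.
\end{itemize}
The conditioning is possible since $w_k\in\supp\mu$. Then, $\QQ_S$-almost surely, $|\omega_k-w_k|\le\kappa$ for all $k\in X^+$, and hence
\begin{equation}\label{eq:close}
|V_\omega-V_w|\le\gamma/4\quad\text{on }X.
\end{equation}
The factors on $S$ are still equal to $\nu$, and $\sum_ke_{\partial X}(k)^{1/2}\le Cl^{d-1}$. So Lemma~\ref{lem:wegner} gives
\begin{equation}\label{eq:Z}
\E_{\QQ_S}\big[\la Z\ra_{H_{\omega,L}+W}\big]\le C_1l^{d-1}
\end{equation}
for every non-random $W$ as in \eqref{eq:class}. The constant $C_1$ does not depend on $S$, $W$, $l$ or $\eta_l$.

\subsection{A lower bound on the spectral shift}\label{sec:shift}
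Write $A:=H_{\omega,L}$ and $A(s,t):=A+sU_1+tU_2$, and let
\[
\Xi:=\Phi\big(A(\tfrac\delta2,\tfrac\delta2)\big)-\Phi\big(A(-\tfrac\delta2,-\tfrac\delta2)\big)\ge0 .
\]

\begin{lemma}\label{lem:shift}
There are $c_0,l_0>0$ such that $\E_{\QQ_S}[\Xi]\ge c_0l^d-C_1l^{d-1}$ for all $l\ge l_0$ and all good $S$.
\end{lemma}

\begin{proof}
Since $E_0\in\sigma(H_w)$, there is a non-zero $\varphi_0\in C_c^\infty(\R^d)$ with $\|(H_w-E_0)\varphi_0\|\le\frac\gamma4\|\varphi_0\|$. For $l\ge l_0$ there are at least $c_0l^d$ translates of $\varphi_0$ by vectors in $q\Z^d$ whose supports are disjoint and lie in $X$. Let $\cM$ be their span. The operators $H_w$ and $A$ do not enlarge supports. Hence $\cM$ and $A\cM$ lie in $\Ran\chi$, and \eqref{eq:close} gives
\[
\|(A-E)\varphi\|\le\tfrac34\gamma\|\varphi\|\qquad\text{for }\varphi\in\cM,\ E\in I.
\]
Lemma~\ref{lem:BS} applies to all but finitely many $E\in J$. Averaging over $J$, we get
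\begin{equation}\label{eq:chi}
\Phi(A+\gamma\chi)-\Phi(A-\gamma\chi)\ge c_0l^d .
\end{equation}

It remains to replace $\gamma\chi$ by $\frac\delta2(U_1+U_2)$. Let $W:=\frac\delta2(U_1+U_2)-\gamma\chi$. This potential need not be non-negative. However, \eqref{eq:compare} and $\gamma K=\delta/2$ imply $\la W\ra_B\ge-\frac\delta2\la Z\ra_B$ for all $B$ of the form \eqref{eq:class}. Adding $W$ takes $A+\gamma\chi$ to $A(\frac\delta2,\frac\delta2)$, and it takes $A(-\frac\delta2,-\frac\delta2)$ to $A-\gamma\chi$. Both segments stay in the class \eqref{eq:class}. So \eqref{eq:BS} and \eqref{eq:chi} yield
\[
\Xi\ge c_0l^d-\frac\delta2\int_0^1\big(\la Z\ra_{A+\gamma\chi+\tau W}+\la Z\ra_{A-\gamma\chi-\tau W}\big)\,\dd\tau .
\]
Now take expectations and use \eqref{eq:Z} and $\delta\le1$.
\end{proof}

\subsection{Averaging over two coupling constants}\label{sec:two}
The crossings counted by $\Xi$ are useful only if they occur while the moving coupling constants lie in $M$. We therefore introduce
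\[
\cA=\cA(\omega):=\{s\in[-\delta,\delta]:\omega_k+s\in M\text{ for all }k\in\cX\}.
\]
If $s\in[-\delta,\delta]\setminus\cA$, then either $t_0+s\notin M$, or $t_0+s\in M\setminus(M-(\omega_k-t_0))$ for some $k\in\cX$. By \eqref{eq:M} and \eqref{eq:eta} we have, $\QQ_S$-almost surely,
\begin{equation}\label{eq:A}
\big|[-\delta,\delta]\setminus\cA\big|\le\frac\delta{4K}.
\end{equation}
With a single parameter, all crossings might occur in this small set. With two parameters this is ruled out, because by \eqref{eq:compare} their effects are comparable up to a boundary term.

\begin{lemma}\label{lem:two}
For $\QQ_S$-almost every $\omega$,
\[
\int_{\cA\times\cA}\la U_1+U_2\ra_{A(s,t)}\,\dd s\,\dd t\ge\frac\delta2\,\Xi-2K\int_{[-\delta,\delta]^2}\la Z\ra_{A(s,t)}\,\dd s\,\dd t .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:BS}, the function $G(s,t):=\Phi(A(s,t))$ on $[-\delta,\delta]^2$ is Lipschitz and non-decreasing in each variable. Almost everywhere, $\partial_sG=\la U_1\ra_{A(s,t)}$ and $\partial_tG=\la U_2\ra_{A(s,t)}$. Put $G_\pm:=G(\pm\frac\delta2,\pm\frac\delta2)$, so that $G_+-G_-=\Xi$, and consider the truncation
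\[
\widetilde G:=\min\{\max\{G,G_-\},G_+\},\qquad D:=\partial_s\widetilde G+\partial_t\widetilde G .
\]
Almost everywhere $\nabla\widetilde G=\id_{\{G_-<G<G_+\}}\nabla G$. Hence $0\le D\le\la U_1+U_2\ra_{A(s,t)}$, and \eqref{eq:compare} gives
\begin{equation}\label{eq:D}
D\le K\partial_t\widetilde G+K\la Z\ra_{A(s,t)},\qquad D\le K\partial_s\widetilde G+K\la Z\ra_{A(s,t)} .
\end{equation}

For $|h|\le\delta/2$ the line $t=s+h$ enters the square at a point where both coordinates are at most $-\delta/2$, and leaves it where both are at least $\delta/2$. Along this line $\widetilde G$ increases by $\Xi$. Integration over $h$ gives
\begin{equation}\label{eq:total}
\int_{[-\delta,\delta]^2}D\,\dd s\,\dd t\ge\delta\,\Xi .
\end{equation}
On the other hand, $\int_{-\delta}^\delta\partial_t\widetilde G(s,t)\,\dd t\le\Xi$ for each $s$. By \eqref{eq:A} and the first inequality in \eqref{eq:D},
\[
\int_{([-\delta,\delta]\setminus\cA)\times[-\delta,\delta]}D\,\dd s\,\dd t\le\frac\delta4\,\Xi+K\int_{[-\delta,\delta]^2}\la Z\ra_{A(s,t)}\,\dd s\,\dd t .
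\]
The second inequality in \eqref{eq:D} gives the same bound for the region $t\notin\cA$. Subtracting both from \eqref{eq:total} proves the lemma.
\end{proof}

\subsection{Return to the original measure}
Lemmas~\ref{lem:shift} and \ref{lem:two} and the bound \eqref{eq:Z} show that
\begin{equation}\label{eq:one}
\E_{\QQ_S}\Big[\int_{\cA\times\cA}\la U_1+U_2\ra_{A(s,t)}\,\dd s\,\dd t\Big]\ge\frac\delta2c_0l^d-\Big(\frac\delta2+8K\delta^2\Big)C_1l^{d-1}.
\end{equation}
We now fix $l\ge l_0$ so large that the right side is at least $1$.

Fix $s,t\in[-\delta,\delta]$. Then $A(s,t)=H_{\omega',L}$, where $\omega'$ arises from $\omega$ by adding $s$ on $S_1\cap X$ and $t$ on $S_2\cap X$. For $k\in\cX$ the variable $\omega'_k$ has a density bounded by $1/(2\eta_l)$, and it lies in $M$ whenever $s,t\in\cA(\omega)$. On $M$, Lebesgue measure is dominated by $\rho_-^{-1}\mu$. Each of the finitely many conditioned factors of $\QQ_S$ is also dominated by a multiple of $\mu$, and all other factors agree with those of $\PP_S$. As the integrand is non-negative, it follows that
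\[
\E_{\QQ_S}\big[\id_{\{s,t\in\cA\}}\la U_1+U_2\ra_{A(s,t)}\big]\le C_l\,\E_{\PP_S}\big[\la U_1+U_2\ra_{H_L}\big],
\]
where $C_l$ does not depend on $s$, $t$ or $S$. Together with \eqref{eq:one}, this gives $\E_{\PP_S}[\la U_1+U_2\ra_{H_L}]\ge(4C_l)^{-1}$ for every good $S$. By \eqref{eq:mixture} and \eqref{eq:good},
\begin{equation}\label{eq:block}
\E\big[\Tr\big((U_1+U_2)\id_J(H_L)\big)\big]\ge\frac{c_l}{4C_l}\,|J| .
\end{equation}
For large $L$ the cube $\Lambda_L$ contains at least $c_l'L^d$ disjoint blocks, with $c_l'>0$. The sum of their potentials $U_1+U_2$ is at most $\|U\|_\infty$. Summing \eqref{eq:block} over these blocks proves \eqref{eq:LW} on $I$. Thus $E_0\in\Sigma_+$. \qed

\section{Proof of Theorem \ref{th:main}(ii), Theorem \ref{th:interval} and Corollary \ref{cor:DOS}}

We fix some $t_0\in\cD$ and first prove the last assertion of Theorem~\ref{th:main}. Let $E\in\Sigma$ and $\eps>0$. There are $\omega\in(\supp\mu)^{\Z^d}$ and a non-zero $\varphi\in C_c^\infty(\R^d)$ with $\|(H_\omega-E)\varphi\|\le\eps\|\varphi\|$. Only finitely many $\omega_k$ enter this inequality. Choose a periodic $w$ with values in $\supp\mu$ which agrees with $\omega$ at those sites and equals $t_0$ at some other site. Then $\dist(E,\sigma(H_w))\le\eps$, and $\sigma(H_w)\subset\Sigma_+$ by part (i). So $\Sigma_+$ is dense in $\Sigma$.

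\subsection{Sparse changes of periodic configurations}
Let $w\in[0,1]^{\Z^d}$ be $q\Z^d$-periodic, and let $\T:=\R^d/\frac{2\pi}q\Z^d$ carry normalised Lebesgue measure. For $g\in q\Z^d$ put
\[
\cN_w(E,\theta):=\#\{j:\lambda_j(w,\theta)\le E\},\qquad\widehat\cN_w(E,g):=\int_\T\cN_w(E,\theta)\,e^{-i\theta\cdot g}\,\dd\theta .
\]
A Schr\"odinger operator with bounded periodic potential has no eigenvalues \cite{Tho73,Kuc16}. Hence the level sets of $\lambda_j(w,\cdot)$ have measure zero, and $\widehat\cN_w(\,\cdot\,,0)$ is continuous.

Let $\Gamma\subset q\Z^d$ be a sublattice of finite index $\iota$. We denote by $H_w^{\Gamma,\theta}$ the Floquet operator acting on functions with $\psi(x+g)=e^{i\theta\cdot g}\psi(x)$ for $g\in\Gamma$. Its spectrum lies in $\sigma(H_w)$. Let $w^\Gamma$ be the configuration which equals $t_0$ on $\Gamma$ and $w$ elsewhere.

\begin{lemma}\label{lem:sparse}
Fix $w$, $E$ and $g\in q\Z^d$. As $\iota\to\infty$ along sublattices $\Gamma$ containing $g$,
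\begin{equation}\label{eq:sparse}
\frac1\iota\int_\T\cN\big(E,H_{w^\Gamma}^{\Gamma,\theta}\big)\,e^{-i\theta\cdot g}\,\dd\theta\longrightarrow\widehat\cN_w(E,g).
\end{equation}
\end{lemma}

\begin{proof}
Let $A,B$ be the operators $H_w^{\Gamma,\theta}$ and $H_{w^\Gamma}^{\Gamma,\theta}$, in either order. Then $B\le A+W$ with $W:=\sum_{k\in\Gamma}u_k$, and the integral of $W$ over a period cell is $\|u\|_{L^1}$. By the Feynman--Kac formula, the kernel of $e^{-A}$ is bounded in modulus by $C\sum_{k\in\Z^d}e^{-|x-y+k|^2/4}\le C$. For $E'\le E$ and $P:=\id_{(-\infty,E']}(A)$ we thus have $\Tr(PWP)\le e^{E}\Tr(We^{-A})\le C$, uniformly in $\Gamma$ and $\theta$. Given $\eta>0$, it follows that $W\le\eta$ as a form on a subspace of $\Ran P$ of codimension at most $C/\eta$. The min-max principle gives $\cN(E'+\eta,B)\ge\cN(E',A)-C/\eta$. Using both orders, we obtain
\begin{equation}\label{eq:sandwich}
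\cN\big(E-\eta,H_w^{\Gamma,\theta}\big)-\frac C\eta\le\cN\big(E,H_{w^\Gamma}^{\Gamma,\theta}\big)\le\cN\big(E+\eta,H_w^{\Gamma,\theta}\big)+\frac C\eta .
\end{equation}
Since $w$ is $q\Z^d$-periodic, $\cN(\,\cdot\,,H_w^{\Gamma,\theta})=\sum_{\theta'}\cN_w(\,\cdot\,,\theta+\theta')$. Here $\theta'$ runs over the $\iota$ points of $\T$ with $e^{i\theta'\cdot k}=1$ for all $k\in\Gamma$. As $g\in\Gamma$, the Fourier coefficient of $\cN(E,H_w^{\Gamma,\theta})$ at $g$ is $\iota\,\widehat\cN_w(E,g)$. By \eqref{eq:sandwich}, the two sides of \eqref{eq:sparse} differ by at most
\[
\widehat\cN_w(E+\eta,0)-\widehat\cN_w(E-\eta,0)+\frac C{\eta\iota}.
\]
Let $\iota\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $E$ lie in the $j$-th open band. Then $\cN_w(E,\cdot)\ge j$ on one non-empty open set and $\cN_w(E,\cdot)<j$ on another. Consequently
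\begin{equation}\label{eq:Fourier}
\widehat\cN_w(E,g)\ne0\qquad\text{for some }g\in q\Z^d\setminus\{0\}.
\end{equation}
Take $\Gamma:=\Z g+mq\Z^d$ with $m\in\N$. Its index in $q\Z^d$ is at least $m^{d-1}$, which tends to infinity with $m$ because $d\ge2$. By Lemma~\ref{lem:sparse}, the function $\theta\mapsto\cN(E,H_{w^\Gamma}^{\Gamma,\theta})$ is not constant for large $m$. Floquet eigenvalues are continuous in $\theta$, so $E\in\sigma(H_{w^\Gamma})$. Part (i), applied to $w^\Gamma$, gives $E\in\Sigma_+$.
\end{proof}

\subsection{Distributions supported on an interval}

\begin{proof}[Proof of Theorem \ref{th:interval}(i)]
A solution of a Schr\"odinger equation with bounded potential which vanishes on $\{u\ge u_-\}$ vanishes on a ball by Lemma~\ref{lem:local}, and hence identically. Thus $\la\psi,U\psi\ra>0$ for all Floquet eigenfunctions of $H_0+tU$. By first-order perturbation theory, $\lambda_j(t,\theta)$ is strictly increasing in $t$.

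Let $a_j<E<b_j$. The open sets $\{\theta:\lambda_j(0,\theta)<E\}$ and $\{\theta:\lambda_j(1,\theta)>E\}$ are non-empty, and by strict monotonicity they cover $\T$. Since $\T$ is connected, they intersect. Hence $\widehat\cN_0(E,0)>\widehat\cN_1(E,0)$. We apply Lemma~\ref{lem:sparse} with $g=0$ and $\Gamma=m\Z^d$ to the constant configurations $0$ and $1$. For large $m$ and some $\theta$, it shows that $\cN(E,H_{t^\Gamma}^{\Gamma,\theta})$ takes different values at $t=0$ and $t=1$. So $E\in\sigma(H_{t^\Gamma})$ for some $t\in[0,1]=\supp\mu$, and Theorem~\ref{th:main}(i) gives $E\in\Sigma_+$. This proves $\Sigma_*\subset\Sigma_+$, and therefore also $\bigcup_j[a_j,b_j]\subset\Sigma$.

The reverse inclusion is known, cf.\ \cite{KSS98}. We give the argument because part (ii) builds on it. Let $E\notin\Sigma_*$. By strict monotonicity, $E\notin\sigma(H_0+tU)$ for $0<t<1$. Put
\[
G_E:=(H_0+\tfrac12U-E)^{-1},\qquad B:=U^{1/2}G_EU^{1/2}.
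\]
By the Birman--Schwinger principle, $1+rB$ is invertible for all real $r$ with $|r|<1/2$. Since $B$ is self-adjoint,
\begin{equation}\label{eq:B}
\|B\|\le2 .
\end{equation}
For $\omega\in[0,1]^{\Z^d}$ we can write $V_\omega=(\frac12+v)U$ with a function $|v|\le1/2$. If $E\notin\bigcup_j[a_j,b_j]$, then $1\pm B/2$ is invertible too, so $\|B\|<2$. In that case $1+vB$ is invertible and $E\notin\sigma(H_\omega)$. The last assertion of (i) follows from $a_j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:interval}(ii)]
We keep the notation of the previous proof. Let $\varphi\in H^2(\R^d)$, $f:=(H_\omega-E)\varphi$ and $\phi:=U^{1/2}\varphi$. Then $\phi=U^{1/2}G_Ef-Bv\phi$, so \eqref{eq:B} gives $\|\phi\|-\|2v\phi\|\le C\|f\|$. We multiply this by $\|\phi\|+\|2v\phi\|\le C\|\varphi\|$. The function $h(t):=t(1-t)$ is concave, and therefore
\[
U(1-4v^2)=4U\,h(V_\omega/U)\ge4\sum_kh(\omega_k)u_k
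\]
wherever $U>0$. We conclude that
\begin{equation}\label{eq:edge}
\sum_kh(\omega_k)\la\varphi,u_k\varphi\ra\le C\,\|(H_\omega-E)\varphi\|\,\|\varphi\| .
\end{equation}

Let $J:=[E-\eps,E+\eps]$ with $\eps\le1$, and let $\psi$ be a normalised eigenfunction of $H_L$ with eigenvalue in $J$. Put $\Lambda':=\Lambda_L\setminus\Lambda_{L-6}$. Let $\vartheta\in C_c^\infty(\Lambda_L)$ take values in $[0,1]$ and equal $1$ on $\Lambda_{L-2}$, with first and second derivatives bounded uniformly in $L$. By \eqref{eq:interior} and \eqref{eq:reflect} we have $\|(H_\omega-E)\vartheta\psi\|\le\eps+C\|\psi\|_{\Lambda'}$. Thus \eqref{eq:edge} with $\varphi=\vartheta\psi$ gives
\[
\sum_kh(\omega_k)\la\psi,u_k\psi\ra\le C_2\big(\eps+\eps^{-1}\|\psi\|_{\Lambda'}^2\big).
\]
From \eqref{eq:UCP2} with $Y=\Lambda_L$ and $S=\Z^d$ we get $1\le C_3\sum_k\la\psi,u_k\psi\ra$. We split this sum according to whether $h(\omega_k)\ge\tau:=2C_2C_3\eps$ or not, and obtain
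\[
1\le\eps^{-2}\|\psi\|_{\Lambda'}^2+2C_3\sum_k\id_{\{h(\omega_k)<\tau\}}\la\psi,u_k\psi\ra .
\]
Now sum over an orthonormal basis of such eigenfunctions and take expectations. By the heat kernel bound, the first term contributes at most $C\eps^{-2}L^{d-1}$. In the second term only $O(L^d)$ sites occur, and for each of them $u_k\le Ce_{\{y\}}$ for some $y\in\Lambda_L$. We condition on $\omega_k$ and apply Lemma~\ref{lem:wegner} with $Y=\{y\}$ and $S=\Z^d\setminus\{k\}$. Since $\mu$ has a bounded density,
\[
\E\big[\id_{\{h(\omega_k)<\tau\}}\Tr\big(u_k\id_J(H_L)\big)\big]\le C\eps\,\mu(h<\tau)\le C\eps^2 .
\]
Hence $\limsup_{L\to\infty}L^{-d}\,\E[\Tr\id_J(H_L)]\le C\eps^2$. This gives the bound on $N$ and shows that $E\notin\Sigma_+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DOS}]
Letting $L\to\infty$ in \eqref{eq:LW} gives $N(E_2)-N(E_1)\ge c(E_2-E_1)$ at continuity points $E_1<E_2$ of $N$ in $I$. Thus $n\ge c$ almost everywhere on $I$.

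Now let $V_0=0$ and $0\in\supp\mu$. As $\Sigma_+$ is open and $H_\omega\ge0$, we have $\Sigma_+\subset(0,\infty)$. The bands of $-\Delta$ cover $[0,\infty)$, so $a_1=0$, and $a_{j+1}<b_j$ by strict monotonicity. Hence $\Sigma_*=(0,\infty)$, which settles the case $\supp\mu=[0,1]$.

Let $d\ge2$ and $E>0$. The proof of Theorem~\ref{th:main}(ii) used only \eqref{eq:Fourier}, and we verify this for $w=0$. As in work on the Bethe--Sommerfeld conjecture \cite{DT82}, we express the Fourier coefficients by the Bessel function $J_{d/2}$:
\[
\widehat\cN_0(E,g)=(2\pi)^{-d}\int_{|\theta|^2\le E}e^{-i\theta\cdot g}\,\dd\theta=\Big(\frac{\sqrt E}{2\pi|g|}\Big)^{d/2}J_{d/2}\big(\sqrt E|g|\big).
\]
Here the integral is with respect to Lebesgue measure on $\R^d$. The spacing of the zeros of $J_{d/2}$ tends to $\pi$, whereas $\sqrt{m^2+1}-m\to0$. So for large $m$ the coefficient cannot vanish at both $g=(m,0,\dots,0)$ and $g=(m,1,0,\dots,0)$.
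\end{proof}

\appendix

\section{Unique continuation from sets with growing holes}

We fix $K_0>0$. In this appendix a \emph{solution} is a real function $\psi\in H^2_{\mathrm{loc}}$ with $-\Delta\psi+V\psi=0$ for some real $V$ with $\|V\|_\infty\le K_0$. Constants may depend on $d$, $u$ and $K_0$, but not on $V$ or $\psi$. Interior elliptic regularity gives
\begin{equation}\label{eq:interior}
\sup_{B_{1/2}(y)}\big(|\psi|+|\nabla\psi|\big)\le C\|\psi\|_{B_1(y)} .
\end{equation}
A solution in the domain of the Dirichlet or Neumann Laplacian on $\Lambda_L$ extends to a solution on $\R^d$, by odd or even reflections of $\psi$, respectively, and even reflections of $V$. We denote the extension by $\psi$ as well. Folding a point back into the cube does not increase its distance to points of the cube. Therefore
\begin{equation}\label{eq:reflect}
\|\psi\|_{B_r(x)}^2\le2^d\|\psi\|^2_{B_r(x)\cap\Lambda_L}\qquad\text{for }x\in\Lambda_L,\ r\le L/2 .
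\end{equation}

We use two published results.

\smallskip
\noindent\textbf{(U1)} (Bourgain and Klein \cite{BK13}, in the form of \cite[Thm.~2.1]{Kle13}.) Let $\psi\in H^2(\Omega)$ be a solution on an open set $\Omega$, and let $\Theta\subset\Omega$ be bounded and measurable with $\|\psi\|_\Theta>0$. Suppose that $Q:=\sup_{y\in\Theta}|y-x_0|\ge1$, $B_{6Q+2}(x_0)\subset\Omega$ and $0<r\le\min\{\dist(x_0,\Theta),1/2\}$. Then
\[
\|\psi\|_\Theta^2\le(Q/r)^{C\,(Q^{4/3}+\log(\|\psi\|_\Omega/\|\psi\|_\Theta))}\,\|\psi\|^2_{B_r(x_0)} .
\]

\noindent\textbf{(U2)} (Logunov and Malinnikova \cite[Thm.~2.1]{LM18}.) Let $\operatorname{div}(\mathsf A\nabla f)=0$ in $B_{2r}(y)$, where $\mathsf A$ is symmetric, uniformly elliptic and Lipschitz. Let $F'\subset B_r(y)$ have measure at least $m_0>0$. Then
\[
\sup_{B_r(y)}|f|\le C\big(\sup_{F'}|f|\big)^\alpha\big(\sup_{B_{2r}(y)}|f|\big)^{1-\alpha},
\]
where $C$ and $\alpha\in(0,1)$ depend only on $d$, $r$, $m_0$ and the ellipticity and Lipschitz constants. The case $d=1$ follows from $d=2$ by adding a variable.

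\smallskip
Let $y_0$ be a density point of $\{u\ge u_-\}$.

\begin{lemma}\label{lem:local}
There are $r_0\in(0,1/8]$ and $C,\sigma>0$ with the following property. For each $\eta\in(0,1]$ there is a finite-rank operator $T^\eta\ge0$ on $L^2(F)$, where $F:=\{u\ge u_-\}\cap B_{r_0}(y_0)$, such that $\Tr T^\eta\le C\eta^{-\sigma}$ and
\[
\|\psi\|^2_{B_{r_0}(y_0)}\le\eta\|\psi\|^2_{B_1(y_0)}+\la\psi,T^\eta\psi\ra
\]
for all solutions $\psi\in H^2(B_1(y_0))$.
\end{lemma}

\begin{proof}
We pass to divergence form with a positive multiplier, a standard device which is used for instance in \cite{LBM24}. The Dirichlet Green operator of $B_{4r_0}(y_0)$ has norm at most $8r_0^2$ on $L^\infty$. For small $r_0$, depending on $K_0$, a Neumann series thus gives a solution of $-\Delta\phi+V\phi=0$ on this ball with $1/2\le\phi\le2$. By interior regularity $|\nabla\phi|\le C$ on $B_{2r_0}(y_0)$. Moreover, $\operatorname{div}(\phi^2\nabla(\psi/\phi))=0$.

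We have $|F|>0$. By Chebyshev's inequality, $|\psi|^2\le2\|\psi\|_F^2/|F|$ on a set $F'\subset F$ of measure at least $|F|/2$. Now (U2) and \eqref{eq:interior} give $\|\psi\|_{B_{r_0}(y_0)}\le C\|\psi\|_F^\alpha\|\psi\|_{B_1(y_0)}^{1-\alpha}$. By Young's inequality,
\[
\|\psi\|^2_{B_{r_0}(y_0)}\le\frac\eta2\|\psi\|^2_{B_1(y_0)}+C_4\eta^{-1/\alpha}\|\psi\|_F^2 .
\]
Partition $F$ into at most $Cm^d$ measurable sets of diameter at most $1/m$. Let $\Pi$ be the orthogonal projection in $L^2(F)$ onto the functions which are constant on each of them. The gradient bound in \eqref{eq:interior} gives
\[
\|\psi\|_F^2\le\la\psi,\Pi\psi\ra+C_5m^{-2}\|\psi\|^2_{B_1(y_0)} .
\]
Take the least $m\in\N$ with $C_4C_5\eta^{-1/\alpha}m^{-2}\le\eta/2$, and set $T^\eta:=C_4\eta^{-1/\alpha}\Pi$.
\end{proof}

The next lemma is a weighted, finite-rank variant of the scale-free estimates in \cite{RV13,Kle13}. The dichotomy in its proof is modelled on the dominant boxes of Rojas-Molina and Veseli\'c \cite{RV13}.

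\begin{lemma}\label{lem:UCP}
Let $R,a>0$. There are $C,L_0>0$ with the following property. Let $L\ge L_0$, let $\emptyset\ne Y\subset\overline{\Lambda_L}$ and let $S$ be $(R,Y)$-dense. Then there are finite-rank operators $T_k\ge0$ on $L^2(\Lambda_L)$, $k\in S$, such that the functions in $\Ran T_k$ vanish outside $\{u_k\ge u_-\}$, $\Tr T_k\le Ce_Y(k)^{a/2}$, and
\begin{equation}\label{eq:UCP1}
\la\psi,e_Y^a\psi\ra\le\sum_{k\in S}\la\psi,T_k\psi\ra
\end{equation}
for all solutions $\psi$ in the domain of the Dirichlet or Neumann Laplacian on $\Lambda_L$. In particular,
\begin{equation}\label{eq:UCP2}
\la\psi,e_Y^a\psi\ra\le\frac C{u_-}\sum_{k\in S}e_Y(k)^{a/2}\la\psi,u_k\psi\ra .
\end{equation}
All inner products are taken in $L^2(\Lambda_L)$.
\end{lemma}

\begin{proof}
\emph{Step 1: geometry.} Fix $b\ge2\sqrt d+2$ so large that $R(1+\sqrt d\,b)^{1/4}+|y_0|\le b/2$. For $x\in\Z^d\cap\Lambda_L$ put
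\[
r_x:=b\,d_Y(x)^{1/4},\qquad\Theta_x:=B_{\sqrt d}(x),\qquad\Omega_x:=B_{22\sqrt d\,r_x}(x).
\]
The balls $\Theta_x$ cover $\Lambda_L$. Since $d_Y(x)\le1+\sqrt dL$, we can choose $L_0$ so that $22\sqrt d\,r_x\le L/2$ for all $x$.

Let $x'$ be obtained by moving each coordinate of $x$ by $r_x$, downwards if it is positive and upwards otherwise. Then $|x'-x|=\sqrt d\,r_x$, $B_{r_x}(x')\subset\Lambda_L$ and $d_Y(x')\le(1+\sqrt d\,b)d_Y(x)$. By \eqref{eq:dense} and the choice of $b$, there is $k(x)\in S$ such that $x_0:=k(x)+y_0$ satisfies $|x_0-x'|\le r_x/2$. It follows that
\[
B_1(x_0)\subset\Lambda_L,\qquad\dist(x_0,\Theta_x)\ge1,\qquad Q:=\sup_{y\in\Theta_x}|y-x_0|\le3\sqrt d\,r_x,
\]
and that $\Omega_x$ contains both $k(x)$ and $B_{6Q+2}(x_0)$.

For $y\in\Omega_x$ we have $|d_Y(y)-d_Y(x)|\le Cd_Y(x)^{1/4}$, and so $|\sqrt{d_Y(y)}-\sqrt{d_Y(x)}|\le C$. Hence
\begin{equation}\label{eq:comparable}
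C^{-1}\le\frac{d_Y(y)}{d_Y(x)}\le C,\qquad C^{-1}\le\frac{e_Y(y)}{e_Y(x)}\le C\qquad\text{for }y\in\Omega_x .
\end{equation}
In particular, for every $y\in\R^d$,
\begin{equation}\label{eq:overlap}
\#\{x:y\in\Omega_x\}\le Cd_Y(y)^{d/4}.
\end{equation}

\emph{Step 2: a local estimate.} Let $\eta_x:=\eta_0\,d_Y(x)^{-d/4}$, where $\eta_0\in(0,1]$ will be chosen below. Either $\|\psi\|^2_{\Theta_x}\le\eta_x\|\psi\|^2_{\Omega_x}$, or (U1) applies with $\log(\|\psi\|_{\Omega_x}/\|\psi\|_{\Theta_x})\le\log(1/\eta_x)$. In both cases
\[
\|\psi\|^2_{\Theta_x}\le\eta_x\|\psi\|^2_{\Omega_x}+M_x\|\psi\|^2_{B_{r_0}(x_0)},\qquad M_x:=\exp\big(C_{\eta_0}d_Y(x)^{2/5}\big).
\]
Here we used $Q^{4/3}\le Cd_Y(x)^{1/3}$ and absorbed the logarithms into the exponent $2/5$. Next we apply Lemma~\ref{lem:local}, translated by $k(x)$, with $\eta=\eta_x/M_x$. This gives
\begin{equation}\label{eq:localfinal}
\|\psi\|^2_{\Theta_x}\le2\eta_x\|\psi\|^2_{\Omega_x}+\la\psi,T^{(x)}\psi\ra,\qquad\Tr T^{(x)}\le\exp\big(C'_{\eta_0}d_Y(x)^{2/5}\big).
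\end{equation}
The operator $T^{(x)}\ge0$ has finite rank, acts on $L^2(F+k(x))\subset L^2(\Lambda_L)$, and does not depend on $V$ or $\psi$.

\emph{Step 3: summation.} We multiply \eqref{eq:localfinal} by $e_Y(x)^a$ and sum over $x$. By \eqref{eq:reflect}, \eqref{eq:comparable} and \eqref{eq:overlap},
\[
\la\psi,e_Y^a\psi\ra\le C_6\eta_0\la\psi,e_Y^a\psi\ra+C_6\sum_xe_Y(x)^a\la\psi,T^{(x)}\psi\ra,
\]
where $C_6\ge1$ does not depend on $\eta_0$. Choose $\eta_0:=1/(2C_6)$ and set
\[
T_k:=2C_6\sum_{x:\,k(x)=k}e_Y(x)^a\,T^{(x)} .
\]
Then \eqref{eq:UCP1} holds. Since $k(x)\in\Omega_x$, the bounds \eqref{eq:comparable}--\eqref{eq:localfinal} give
\[
\Tr T_k\le Cd_Y(k)^{d/4}\exp\big(Cd_Y(k)^{2/5}-a\,d_Y(k)^{1/2}\big)\le Ce_Y(k)^{a/2}.
\]
Finally, $T_k\le u_-^{-1}(\Tr T_k)\,u_k$, which proves \eqref{eq:UCP2}.
\end{proof}

\section{Approximate eigenfunctions and the Birman--Schwinger principle}

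The following lemma produces eigenvalue crossings without any information on the operator outside the block. A related device, in which one finitely supported approximate eigenvector is combined with a common shift of the potentials in a block, is used by Becker and Oltman \cite{BO26} to prove positivity of the DOS for a discrete model on the hyperbolic square lattice.

\begin{lemma}\label{lem:BS}
Let $A$ be self-adjoint and bounded below with compact resolvent. Let $P$ be an orthogonal projection, $\gamma>0$ and $E\in\R\setminus\sigma(A)$. Let $\cM$ be a finite-dimensional subspace of the domain of $A$ such that $\cM$ and $A\cM$ lie in $\Ran P$, and such that $\|(A-E)\varphi\|<\gamma\|\varphi\|$ for all non-zero $\varphi\in\cM$. Then
\[
\xi(E,A-\gamma P,A+\gamma P)\ge\dim\cM .
\]
\end{lemma}

\begin{proof}
The operator $B:=P(A-E)^{-1}P$ is compact and self-adjoint. If $\varphi\in\cM$ and $f:=(A-E)\varphi$, then $Bf=\varphi$. So $\|Bf\|>\gamma^{-1}\|f\|$ for all non-zero $f$ in a space of dimension $\dim\cM$. By the min-max principle for $B^2$, the operator $B$ has at least $\dim\cM$ eigenvalues of modulus greater than $1/\gamma$, counted with multiplicity.

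For real $r\ne0$, the map $\psi\mapsto P\psi$ is a bijection from $\ker(A+rP-E)$ onto $\ker(1+rB)$, with inverse $f\mapsto-r(A-E)^{-1}f$. Hence
\[
\sum_{-\gamma<r<\gamma}\dim\ker(A+rP-E)\ge\dim\cM .
\]
The ordered eigenvalues $E_j(r)$ of $A+rP$ are non-decreasing in $r$. Each takes the value $E$ at most once, since otherwise $B$ would have an interval of eigenvalues. Therefore at least $\dim\cM$ indices $j$ satisfy $E_j(-\gamma)<E<E_j(\gamma)$. Each of them contributes $1$ to $\xi(E,A-\gamma P,A+\gamma P)$, and no index contributes a negative amount.
\end{proof}

\end{document}
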